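\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{idefinition}[itheorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cs}{\mathrm{C}^\ast}
\newcommand{\T}{\mathrm{T}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\Nor}{\mathcal{N}_A(D)}
\newcommand{\Par}{\mathcal{P}_A(D)}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\precsimd}{\precsim_{\mathrm{diag}}}

\title{Diagonal comparison via matching of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

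\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kopsacheilis and Winter that an ample
$\Cs$-diagonal pair has diagonal comparison precisely when it has dynamical
comparison and the ambient $\Cs$-algebra has strict comparison. One greedy
matching of two projections takes the place of both tracial divisibility and
Choquet theory. The proof does not need the conditional expectation to be
hereditary, so this hypothesis can be removed from the theorem.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Comparison properties, in operator algebras as in topological
dynamics, ask that an object which is smaller than another in every measurement
can be moved into it. For a $\Cs$-algebra, measuring positive elements by traces
leads to \emph{strict comparison}. For a group action, measuring open sets by
invariant measures leads to Kerr's \emph{dynamical comparison} \cite{Ker20}.
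Recent work shows that the latter holds for Cantor actions of amenable groups
\cite{GlaLiu26}, and that it can fail for minimal Cantor actions of
non-amenable groups \cite{BolPra26}.

Both properties make sense for a $\Cs$-diagonal pair $(D\subset A)$ that is
\emph{ample}, meaning that $D$ has zero-dimensional spectrum. Kopsacheilis and
Winter brought them together in the following notion
\cite[Definition~A]{KopWin24}. Below, $\Phi\colon A\to D$ is the conditional
expectation of the pair, $\Nor$ is its set of normalisers, $\supp$ stands for
open support, and $D_n\subset M_n$ are the diagonal matrices.

\begin{idefinition}\label{def:diag}
Let $(D\subset A)$ be a unital, ample diagonal pair. Given $a,b\in A_+$, write
$a\precsimd b$ if for every $\varepsilon>0$ one can find $u,v\in A$ and
$w\in\Nor$ satisfying
\begin{enumerate}[label=(\roman*)]
\item $\|a-uwvbv^*w^*u^*\|<\varepsilon$,
\item $\supp(\Phi(u^*u))\subset\supp(\Phi(a))$,
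\item $\supp(\Phi(vv^*))\subset\supp(\Phi(b))$.
\end{enumerate}
Suppose that the set $\QT(A)$ of normalised quasitraces is nonempty. The pair
has \emph{diagonal comparison} if $a\precsimd b$ holds in
$(D\otimes D_n\subset A\otimes M_n)$ whenever $n\in\mathbb N$ and
$a,b\in(A\otimes M_n)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for every
$\tau\in\QT(A)$.
\end{idefinition}

Their main result \cite[Theorem~B]{KopWin24} is the equivalence below, under the
additional hypothesis that $\Phi$ is \emph{hereditary}, i.e.\ that every
$a\in A_+$ belongs to $\her(\Phi(a))=\overline{\Phi(a)A\Phi(a)}$. The purpose of
this paper is to give a simpler proof, in which that hypothesis plays no role.

\begin{itheorem}\label{thm:main}
Let $A$ be a unital, simple, separable $\Cs$-algebra with
$\QT(A)=\T(A)\neq\emptyset$, and let $D\subset A$ be an ample $\Cs$-diagonal.
Then these two conditions are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
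\item\label{it:both} $A$ has strict comparison and $(D\subset A)$ has dynamical
comparison;
\item\label{it:diag} $(D\subset A)$ has diagonal comparison.
\end{enumerate}
\end{itheorem}

The substantial implication is \ref{it:both}$\implies$\ref{it:diag}. In
\cite{KopWin24} it rests on a tracial divisibility theorem, by which projections
of $D$ approximately realise all continuous affine maps $\T(A)\to[0,1]$. The maps
to be realised come from interpolation on Choquet simplices and from results of
Thiel \cite{Thi20} on infima of semicontinuous affine functions. Matrix algebras
are treated separately, and three further cases are distinguished. One also
needs that dynamical comparison passes to matrix amplifications, for which
\cite{KopWin24} refers to the argument of \cite[Proposition~2.10]{ABBL23}.

We use none of these results. Instead of constructing projections with prescribed
traces, we start from two projections $p,q\in D$ and match as much of $p$ with
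$q$ as we can, trying one normaliser after another. After finitely many steps,
the matched part is larger in trace than any given positive element that is
smaller in trace than both $p$ and $q$ (Proposition~\ref{prop:match}). Applied
inside the supports of $\Phi(a)$ and $\Phi(b)$, this produces the normaliser $w$
of Definition~\ref{def:diag}, and strict comparison then provides $u$ and $v$.
The only obstacle is that the support of $\Phi(a)$ may leave no room to spare.
Faithfulness of $\Phi$ shows that $a$ is then essentially a projection in $D$,
and dynamical comparison applies directly. The same matching also takes care of
matrix amplifications.

As a by-product, we see that dynamical comparison is needed only for very
special elements $a$.

\begin{icorollary}\label{cor:strict}
Let $(D\subset A)$ be as in Theorem~\ref{thm:main}, and suppose only that $A$ has
strict comparison. Let $a,b\in(A\otimes M_n)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for
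all $\tau\in\T(A)$. If there is no projection $p\in D\otimes D_n$ with
$\her(a)=\her(p)$, then $a\precsimd b$.
\end{icorollary}

Greedy matching is a classical device in ergodic theory (see e.g.\
\cite{KecMil04}). The closest precedent for our use of it is
\cite[Section~3]{DowZha17}, where Downarowicz and Zhang combine it with
compactness of the space of invariant measures to deduce comparison from weak
comparison; see also \cite[Section~2]{ABBL23} for ample groupoids. In those
arguments one set is smaller than the other for every invariant measure. Our $p$
and $q$ need not be ordered in this way, and we deal with this by the central
projection argument from the comparison theorem for projections in a von Neumann
algebra. For the easier implication \ref{it:diag}$\implies$\ref{it:both} we
follow the invertibility argument of \cite[Proposition~1.13]{KopWin24}, observing
that faithfulness of $\Phi$ is all it requires.

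\section{Diagonal comparison}

\noindent In this section we fix our conventions and prove the easier half of
Theorem~\ref{thm:main}.

A unital inclusion $(D\subset A)$ is a \emph{diagonal pair} \cite{Kum86,Ren08} if
$D$ is maximal abelian, the normalisers
\[
\Nor=\{y\in A: yDy^*\cup y^*Dy\subset D\}
\]
have dense linear span, there is a faithful conditional expectation
$\Phi\colon A\to D$, and pure states of $D$ have unique state extensions to $A$.

\emph{Throughout, $(D\subset A)$ is a unital, ample diagonal pair, $A$ is simple
and separable, and the space $\T(A)$ of tracial states is nonempty.} These
assumptions pass to $(D\otimes D_n\subset A\otimes M_n)$, and we identify
$\T(A\otimes M_n)$ with $\T(A)$. The hypothesis $\QT(A)=\T(A)$ serves only to
replace quasitraces by traces in the definitions of strict and diagonal
comparison, and we make this replacement from now on.

Write $D=C(X)$, so that $X$ is compact, metrisable and zero-dimensional. A trace
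$\tau\in\T(A)$ restricts to a probability measure $\mu_\tau$ on $X$. Since $A$ is
simple, $\tau$ is faithful, and so $\mu_\tau$ has full support. It is a standard
consequence of the unique extension property (\cite[Corollary~3.6]{CryNag17},
\cite[Lemma~4.3]{LiRen19}) that\footnote{For completeness, here is the argument
in our setting. Let $x=x^*\in\ker\Phi$ and $\xi\in X$. For each projection
$p\in D$ with $p(\xi)=1$, take a state $\varphi_p$ on $A$ with $\varphi_p(p)=1$
and $|\varphi_p(x)|=\|pxp\|$. As $p$ decreases, every cluster point of
$(\varphi_p)$ extends $\mathrm{ev}_\xi$ and hence equals
$\mathrm{ev}_\xi\circ\Phi$, so $\|pxp\|\to0$. Given $\varepsilon>0$, compactness
of $X$ now yields projections $p_i\in D$ with $\sum_ip_i=1$ and
$\|p_ixp_i\|\le\varepsilon$, whence
$|\tau(x)|=|\sum_i\tau(p_ixp_i)|\le\varepsilon$.}
\begin{equation}\label{eq:trace}
\tau(x)=\int_X\Phi(x)\,d\mu_\tau,\qquad x\in A.
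\end{equation}

For $a,b\in A_+$ we write $a\precsim b$ if $x_kbx_k^*\to a$ for some sequence
$(x_k)$ in $A$. This relation is transitive, and it holds whenever
$a\in\her(b)=\overline{bAb}$. We put $d_\tau(a)=\lim_k\tau(a^{1/k})$, which is the
mass of $(0,\infty)$ for the spectral measure of $a$ with respect to $\tau$.

Let $\Par$ be the set of partial isometries in $\Nor$. Their source and range
projections lie in $D$ and hence commute, so $\Par$ is closed under products. It
contains the projections of $D$. If $s,t\in\Par$ have orthogonal sources and
orthogonal ranges, then $sDt^*=s^*Dt=0$, and so $s+t\in\Par$.

\begin{remark}\label{rmk:span}
As is well known (cf.\ \cite[Section~2.1]{BCC26}), $\Par$ spans a dense subspace
of $A$. Indeed, let $y\in\Nor$ and $\delta>0$. Then $|y|\in D$, and there is a
clopen set $K$ with $\{|y|\ge\delta\}\subset K\subset\{|y|>0\}$. Let $h\in D$ be
$1/|y|$ on $K$ and zero elsewhere. Then $s\coloneqq yh\in\Par$ and
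$\|y-s|y|\|\le\delta$, and $|y|$ is a limit of linear combinations of projections
in $D$.
\end{remark}

\begin{definition}
The algebra $A$ has \emph{strict comparison} if $a\precsim b$ whenever
$n\in\mathbb N$ and $a,b\in(A\otimes M_n)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all
$\tau\in\T(A)$.

The pair $(D\subset A)$ has \emph{dynamical comparison} if, whenever projections
$p,q\in D$ satisfy $\tau(p)<\tau(q)$ for all $\tau\in\T(A)$, there is $s\in\Par$
with $ss^*=p$ and $s^*s\le q$.
\end{definition}

In \cite{KopWin24} the last condition is phrased as $p=yqy^*$ for some
$y\in\Nor$. The two formulations agree: take $y=s$ in one direction and $s=yq$ in
the other.

\begin{proposition}\label{prop:easy}
Diagonal comparison of $(D\subset A)$ implies both strict comparison of $A$ and
dynamical comparison of $(D\subset A)$.
\end{proposition}

\begin{proof}
Strict comparison follows because $a\precsimd b$ implies $a\precsim b$.

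Let $p,q\in D$ be projections with $\tau(p)<\tau(q)$ for all $\tau\in\T(A)$; we may
suppose that $p\ne0$. Take $u,w,v$ witnessing $p\precsimd q$ for $\varepsilon=1$.
Then
\[
\Phi\big((1-p)u^*u(1-p)\big)=(1-p)\Phi(u^*u)=0,
\]
so $u=up$ by faithfulness of $\Phi$. In the same way, $v=qv$. Setting
$x\coloneqq pup$ and $y\coloneqq pwq\in\Nor$, we obtain
\[
\|p-x(yvqv^*y^*)x^*\|<1 .
\]
Hence $x(yvqv^*y^*)x^*$ is invertible in $pAp$. This algebra has a faithful trace
and so is finite; therefore its right invertible element $x$ is invertible. It
follows that $yvqv^*y^*$ is invertible in $pAp$. As $yvqv^*y^*\le\|v\|^2yy^*$, so
is $yy^*\in pD$. Now $s\coloneqq(yy^*)^{-1/2}y$, with the inverse taken in $pD$,
is a normaliser with $ss^*=p$ and $s=sq$, as required.
\end{proof}

\section{Matching of projections}

\noindent We now construct the normalisers needed for the converse. No comparison
property is assumed in this section.

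\begin{remark}\label{rmk:compact}
Let $e\in A_+$, and let $(p_k)$ be an increasing sequence of projections with
$\tau(e)<\lim_k\tau(p_k)$ for all $\tau\in\T(A)$. The open sets
$\{\tau:\tau(e)<\tau(p_k)\}$ increase and cover the compact space $\T(A)$, so one
of them is all of $\T(A)$.

Every open set $U\subset X$ is the union of an increasing sequence of clopen sets.
Consequently, if $\tau(e)<\mu_\tau(U)$ for all $\tau\in\T(A)$, then some projection
$p\in D$ satisfies $\supp(p)\subset U$ and $\tau(e)<\tau(p)$ for all
$\tau\in\T(A)$.
\end{remark}

\begin{proposition}\label{prop:match}
Let $e\in A_+$ and let $p,q\in D$ be projections such that
\[
\tau(e)<\min\{\tau(p),\tau(q)\},\qquad\tau\in\T(A).
\]
Then there is $w\in\Par$ with $ww^*\le p$, $w^*w\le q$ and $\tau(e)<\tau(ww^*)$ for
all $\tau\in\T(A)$.
\end{proposition}

\begin{proof}
By Remark~\ref{rmk:span} and separability, some sequence $(s_k)_{k\ge1}$ in $\Par$
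spans a dense subspace of $A$. Starting from $w_0\coloneqq0$, and writing
$p_k\coloneqq w_kw_k^*$ and $q_k\coloneqq w_k^*w_k$, define
\[
t_k\coloneqq(p-p_{k-1})s_k(q-q_{k-1}),\qquad w_k\coloneqq w_{k-1}+t_k .
\]
Inductively, $t_k\in\Par$ has range below $p-p_{k-1}$ and source below
$q-q_{k-1}$. Thus $w_k\in\Par$, with $p_k=p_{k-1}+t_kt_k^*\le p$ and
$q_k=q_{k-1}+t_k^*t_k\le q$. Moreover,
\begin{equation}\label{eq:greedy}
(p-p_k)s_k(q-q_k)=(p-p_k)t_k(q-q_k)=0 .
\end{equation}
By Remark~\ref{rmk:compact}, some $w_k$ has the required properties once we show
that $\tau(e)<\lim_k\tau(p_k)$ for each $\tau\in\T(A)$.

Fix $\tau$, and regard $A$ as a subalgebra of the von Neumann algebra
$M=\pi_\tau(A)''$ of its GNS representation, to which $\tau$ extends as a normal
trace. Let $P\coloneqq\sup_kp_k$ and $Q\coloneqq\sup_kq_k$ in $M$. By
\eqref{eq:greedy} we have $(p-P)s_k(q-Q)=0$ for all $k$, and hence
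$(p-P)M(q-Q)=0$. The central support $z\in M$ of $q-Q$ therefore satisfies
\[
zP=zp,\qquad(1-z)Q=(1-z)q .
\]
The functionals $\tau_1\coloneqq\tau(z\,\cdot\,)$ and
$\tau_2\coloneqq\tau((1-z)\,\cdot\,)$ are positive, normal and tracial, with sum
$\tau$. On $A$ they are nonnegative multiples of tracial states, not both zero.
Thus the hypothesis gives
\begin{align*}
\lim_k\tau(p_k)&=\lim_k\big(\tau_1(p_k)+\tau_2(q_k)\big)\\
&=\tau_1(p)+\tau_2(q)>\tau_1(e)+\tau_2(e)=\tau(e).\qedhere
\end{align*}
\end{proof}

\section{The main theorem and a consequence}

\noindent Two lemmas precede the proof. The first is what allows us to do without
a hereditary expectation. For $\varepsilon>0$ and $t\ge0$ put
$g_\varepsilon(t)\coloneqq\min\{1,t/\varepsilon\}$.

\begin{lemma}\label{lem:rank}
Let $a\in A_+$ and $\varepsilon>0$, and set $U\coloneqq\supp(\Phi(a))$ and
$e\coloneqq g_\varepsilon(a)$. Then
\[
d_\tau((a-\varepsilon)_+)\le\tau(e)\le d_\tau(a)\le\mu_\tau(U),\qquad\tau\in\T(A).
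\]
If $\tau(e)=\mu_\tau(U)$ for some $\tau\in\T(A)$, then $U$ is clopen and
$e=\chi_U\in D$.
\end{lemma}

\begin{proof}
The first two inequalities hold because
$\chi_{(\varepsilon,\infty)}\le g_\varepsilon\le\chi_{(0,\infty)}$. From $e\le1$ and
$e\le a/\varepsilon$ we get $\Phi(e)\le\chi_U$ pointwise on $X$, so
$\tau(g_\varepsilon(a))\le\mu_\tau(U)$ by \eqref{eq:trace}. Letting
$\varepsilon\to0$ gives the third inequality.

If $\tau(e)=\mu_\tau(U)$, then the open set $\{\xi\in U:\Phi(e)(\xi)<1\}$ is
$\mu_\tau$-null, and hence empty. So $\chi_U=\Phi(e)$ is a projection in $D$, and
\[
0\le\Phi\big((e-\chi_U)^2\big)=\Phi(e^2)-\chi_U=\Phi(e^2-e)\le0 .
\]
As $\Phi$ is faithful, $e=\chi_U$.
\end{proof}

The second lemma is known (\cite[Proposition~2.10]{ABBL23},
\cite[Remark~1.6]{KopWin24}). We derive it from Proposition~\ref{prop:match}.

\begin{lemma}\label{lem:matrix}
If $(D\subset A)$ has dynamical comparison, then so does
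$(D\otimes D_n\subset A\otimes M_n)$ for every $n\in\mathbb N$.
\end{lemma}

\begin{proof}
If $D=\mathbb C$, then $A=\mathbb C$ and the statement is clear. Otherwise there is
a projection $r\in D$ other than $0$ and $1$. Let $p,q\in D\otimes D_n$ be
projections with $\tau(p)<\tau(q)$ for all $\tau$. Cutting by the projections
$r\otimes e_{ii}$ and $(1-r)\otimes e_{ii}$, write $p=p_1+\dots+p_m$, where each
$p_j\in D\otimes D_n$ is a proper subprojection of some $1\otimes e_{ii}$. We use
induction on the length $m$ of such a decomposition, the case $m=0$ being trivial.

Say $p_1\le1\otimes e_{ii}$. Traces being faithful,
$\tau(p_1)<\min\{\tau(1\otimes e_{ii}),\tau(q)\}$ for all $\tau$. By
Proposition~\ref{prop:match} for the amplified pair, there is a normalising
partial isometry $w$ with $ww^*\le1\otimes e_{ii}$, $w^*w\le q$ and
$\tau(p_1)<\tau(ww^*)$ for all $\tau$. Both $p_1$ and $ww^*$ lie in
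$D\otimes e_{ii}$, so dynamical comparison of $(D\subset A)$ gives
$s\in\Par\otimes e_{ii}$ with $ss^*=p_1$ and $s^*s\le ww^*$. Then $t\coloneqq sw$
normalises $D\otimes D_n$, and $tt^*=p_1$, $t^*t\le q$. Since
$\tau(p-p_1)<\tau(q-t^*t)$ for all $\tau$, induction provides a normalising partial
isometry with range $p-p_1$ and source below $q-t^*t$. Adding $t$ to it finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} gives \ref{it:diag}$\implies$\ref{it:both}. Assume
\ref{it:both}. By Lemma~\ref{lem:matrix} this assumption passes to matrix
amplifications, so it is enough to show that $a\precsimd b$ for $a,b\in A_+$ with
$d_\tau(a)<d_\tau(b)$ for all $\tau\in\T(A)$. Fix $\varepsilon>0$ and set
\[
U\coloneqq\supp(\Phi(a)),\quad V\coloneqq\supp(\Phi(b)),\quad
c\coloneqq(a-\varepsilon)_+,\quad e\coloneqq g_\varepsilon(a).
\]
By Lemma~\ref{lem:rank}, $\tau(e)\le d_\tau(a)<d_\tau(b)\le\mu_\tau(V)$ for all
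$\tau$. Remark~\ref{rmk:compact} thus gives a projection $q\in D$ with
$\supp(q)\subset V$ and $\tau(e)<\tau(q)$ for all $\tau$. We claim that there is
$w\in\Par$ such that
\begin{equation}\label{eq:w}
\supp(ww^*)\subset U,\qquad w^*w\le q,\qquad c\precsim ww^* .
\end{equation}

Suppose first that $\tau(e)<\mu_\tau(U)$ for all $\tau$. By
Remark~\ref{rmk:compact} there is a projection $p\in D$ with $\supp(p)\subset U$
and $\tau(e)<\tau(p)$ for all $\tau$. Let $w$ be given by
Proposition~\ref{prop:match} for $e$, $p$ and $q$. Then
$d_\tau(c)\le\tau(e)<\tau(ww^*)$ for all $\tau$, and \eqref{eq:w} follows from strict
comparison.

Otherwise $e=\chi_U$ is a projection in $D$, by Lemma~\ref{lem:rank}. Dynamical
comparison gives $w\in\Par$ with $ww^*=e$ and $w^*w\le q$, and \eqref{eq:w} holds
because $c\le\|a\|e$. This proves the claim.

Now $c^{1/3}\precsim c\precsim ww^*$, and $c^{1/3}\precsim a\precsim b$ by strict
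comparison. Choose $x_k,y_k\in A$ with $x_kww^*x_k^*\to c^{1/3}$ and
$y_kby_k^*\to c^{1/3}$, and put
\[
u_k\coloneqq x_kww^*,\qquad v_k\coloneqq w^*x_k^*y_k .
\]
The elements $u_k^*u_k$ and $v_kv_k^*$ are dominated by multiples of $ww^*$ and
$w^*w$, respectively. Hence $\supp(\Phi(u_k^*u_k))\subset U$ and
$\supp(\Phi(v_kv_k^*))\subset V$. Finally,
\[
u_kwv_k\,b\,v_k^*w^*u_k^*=(x_kww^*x_k^*)(y_kby_k^*)(x_kww^*x_k^*)\longrightarrow c .
\]
Since $\|a-c\|\le\varepsilon$ and $\varepsilon$ was arbitrary, $a\precsimd b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
Run the preceding argument in the pair $(D\otimes D_n\subset A\otimes M_n)$. It
invokes dynamical comparison only when $g_\varepsilon(a)$ is a projection in
$D\otimes D_n$. As $\her(g_\varepsilon(a))=\her(a)$, the hypothesis on $a$ rules
this out for every $\varepsilon>0$.
\end{proof}

\begin{thebibliography}{99}

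\bibitem{ABBL23}
P.~Ara, C.~B\"onicke, J.~Bosa and K.~Li,
\emph{The type semigroup, comparison and almost finiteness for ample groupoids},
Ergodic Theory Dynam. Systems \textbf{43} (2023), 361--400.

\bibitem{BolPra26}
P.~Boldrini and A.~Prasad,
\emph{Topologically free minimal actions without dynamical comparison},
arXiv:2607.01896 (2026).

\bibitem{BCC26}
B.~Bouwen, J.~Castillejos and J.~Curda,
\emph{The generator problem for $\Cs$-algebras with comparison},
arXiv:2610.13792 (2026).

\bibitem{CryNag17}
D.~Crytser and G.~Nagy,
\emph{Traces arising from regular inclusions},
J. Aust. Math. Soc. \textbf{103} (2017), 190--230.

\bibitem{DowZha17}
T.~Downarowicz and G.~Zhang,
\emph{The comparison property of amenable groups},
arXiv:1712.05129 (2017).

\bibitem{GlaLiu26}
E.~Glasner and C.~Liu,
\emph{Comparison and almost finiteness for actions of amenable groups},
arXiv:2609.23702 (2026).

\bibitem{KecMil04}
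A.~S.~Kechris and B.~D.~Miller,
\emph{Topics in orbit equivalence},
Lecture Notes in Math. 1852, Springer, Berlin, 2004.

\bibitem{Ker20}
D.~Kerr,
\emph{Dimension, comparison, and almost finiteness},
J. Eur. Math. Soc. \textbf{22} (2020), 3697--3745.

\bibitem{KopWin24}
G.~Kopsacheilis and W.~Winter,
\emph{Diagonal comparison of ample $\Cs$-diagonals},
arXiv:2410.05967 (2024).

\bibitem{Kum86}
A.~Kumjian,
\emph{On $\Cs$-diagonals},
Canad. J. Math. \textbf{38} (1986), 969--1008.

\bibitem{LiRen19}
X.~Li and J.~Renault,
\emph{Cartan subalgebras in $\Cs$-algebras. Existence and uniqueness},
Trans. Amer. Math. Soc. \textbf{372} (2019), 1985--2010.

\bibitem{Ren08}
J.~Renault,
\emph{Cartan subalgebras in $\Cs$-algebras},
Irish Math. Soc. Bull. \textbf{61} (2008), 29--63.

\bibitem{Thi20}
H.~Thiel,
\emph{Ranks of operators in simple $\Cs$-algebras with stable rank one},
Comm. Math. Phys. \textbf{377} (2020), 37--76.

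\end{thebibliography}

\end{document}
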